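\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bone}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
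\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: #2.\ }

\allowdisplaybreaks

\title{Invariance principle for a tagged particle in\\ Glauber-Kawasaki dynamics on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the scaling limit of a single particle in Glauber-Kawasaki dynamics on the Sierpi\'nski gasket, out of equilibrium and in contact with boundary reservoirs. With high probability over the initial configuration, the trajectory of every particle is close in law to a killed diffusion on the gasket. Its coefficients are given by the solution of the hydrodynamic equation and by a self-diffusion coefficient, which we construct. This answers a question of Chen, Hinz and Teplyaev, and it is new even for the exclusion process in equilibrium. The motion of a tagged particle is a non-gradient problem, and the gasket offers no translation invariance to treat it. Our main tool is a fluctuation--dissipation estimate which uses self-similarity and resistance bounds instead. We combine it with a Nash inequality for the law of the particle conditioned on the unlabelled configuration.

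\medskip\noindent
\textbf{Keywords}: Interacting particle system, tagged particle, self-diffusion, Sierpi\'nski gasket.

\noindent
\textbf{2020MSC}: 60K35, 60F17, 82C22, 28A80.
\end{abstract}

\tableofcontents

\section{Introduction}

A hydrodynamic limit describes where the mass of an interacting particle system goes, but not where a given particle goes. The purpose of this paper is to show that the universality of scaling limits with respect to the underlying space extends from densities to trajectories. We do so on the Sierpi\'nski gasket, the basic example of a space with anomalous diffusion and without translations.

On the lattice, the tagged particle problem is classical. Kipnis and Varadhan \cite{KV} proved the invariance principle for the symmetric exclusion process in equilibrium. Out of equilibrium, Quastel \cite{Qua} derived the hydrodynamic equation for coloured particles, and Rezakhanlou \cite{Rez} obtained the limit of a particle chosen at random. Limits for a prescribed particle were proved in \cite{JL} for nearest-neighbor exclusion in one dimension, in \cite{JLS} for one-dimensional zero-range processes, and in \cite{Jar2} for exclusion with long jumps. All these works use the translations of the lattice.

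On the gasket, three hydrodynamic limits are closest to our work. Jara \cite{Jar} treats the zero-range process. Chen and Gon\c calves \cite{CG} treat the exclusion process with reservoirs at the three boundary points, whose strength is set by a parameter $b>0$. They find a Dirichlet, Robin or Neumann condition according to whether $b$ is below, at or above $\frac53$. Van Meurs and Tsunoda \cite{vMT} add Glauber dynamics with local interactions at every site. They prove 1-block and 2-blocks estimates and obtain a reaction--diffusion equation. These results concern the density, and in all of them the exchange dynamics is of gradient type. Chen, Hinz and Teplyaev \cite{CHT} list the motion of a tagged particle in the exclusion process on the gasket as an open problem. To our knowledge no scaling limit was known for it, not even in equilibrium.

Our main result (Theorem \ref{t}) solves this problem for the full model of \cite{vMT} and for all $b>0$. A particle is followed until it is removed by the Glauber dynamics or by a reservoir. We show that its trajectory and its lifetime converge to those of a time-inhomogeneous killed diffusion. The convergence is quenched in the initial configuration and holds simultaneously for all particles, including those which start at a bottleneck of the gasket. The limit involves a self-diffusion coefficient $S(\rho)$, whose existence, positivity and continuity form our second result (Theorem \ref{t:S}).

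There are two main difficulties. The first is that the current of a tagged particle is not a gradient. On the lattice it is decomposed by the method of Varadhan \cite{Var} and Quastel \cite{Qua}, which rests on a classification of translation invariant closed forms. We define $S$ by a monotone sequence of cell problems, in the spirit of homogenization on nested fractals \cite{KK}, and prove the decomposition directly (Proposition \ref{p:FD}). The proof exploits that a cell meets the rest of the gasket in three points, near which harmonic functions have little energy. It uses the moving particle lemma of Chen \cite{Chen}, which rests on \cite{CLR}, and a cutoff by averaged conditional expectations, which we borrow from \cite{GGM2}. Since energy measures on the gasket are singular, all replacements have to hold at each site without a spatial average, as in \cite{JLS,Jar}.

The second difficulty is that the entropy of the system is of the order of the volume, which is far too large to give information on one particle. We therefore study the conditional law of the tagged particle given the unlabelled configuration. Its energy is dissipated separately from the entropy of the environment. We show that this energy controls the cost of exchanging the labels of two particles, and that this cost in turn controls the drift of the particle. Nash's argument \cite{Nash} then shows that the conditional law spreads out in an arbitrarily short macroscopic time. Related heat kernel bounds in equilibrium on the lattice are found in \cite{MO,GGM1}.

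We require that the initial law tolerates the insertion and deletion of a particle, as product measures with slowly varying density do. We do not treat arbitrary deterministic initial configurations, nor the joint law of several tagged particles.

The paper is organized as follows. Section \ref{s:model} introduces the model, the self-diffusion coefficient and the limiting diffusion, and states the results. Section \ref{s:pf} proves Theorem \ref{t} up to a replacement lemma for the current. Section \ref{s:repl} proves this lemma and Theorem \ref{t:S}.

\section{Model and main result}\label{s:model}

\subsection{The Sierpi\'nski gasket and its energy}

The facts in this subsection can be found in \cite{Kig,Str}. Let $V_0=\{a_0,a_1,a_2\}\subset[0,1]^2$ be the vertices of an equilateral triangle of side $1$, and let $\varphi_i(x):=(x+a_i)/2$. The gasket $K$ is the attractor of these three maps, and $m$ is its self-similar probability measure. For a word $w$ in $\{0,1,2\}$ let $\varphi_w$ be the corresponding composition and $K_w:=\varphi_w(K)$.

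We call the sets $\varphi_w(V_0)$ with $|w|=N$ \emph{triangles}. The graph $\cG_N=(V_N,E_N)$ is their union, two sites being adjacent if they lie in a common triangle. We have $|V_N|=\frac32(3^N+1)$ and put $V_N^0:=V_N\setminus V_0$. For $|w|=M\le N$, the set $V_N\cap K_w$ is a copy of $\cG_{N-M}$ with \emph{corners} $\varphi_w(V_0)$. We call it an \emph{$M$-cell}, or a \emph{block of size $N-M$}. Distinct $M$-cells meet only at corners, and each edge lies in exactly one of them.

We orient each edge $e=\{y,z\}$ arbitrarily and write $\nabla_ef:=f(z)-f(y)$. For a cell $A$ let
\[
 \sE_A(f,g):=\sum_{e\subset A}\nabla_ef\,\nabla_eg,\qquad
 \partial_Af(x):=\sum_{y\in A,\ y\sim x}[f(x)-f(y)],\qquad R_n:=\Big(\frac53\Big)^n .
\]
Then $\sE_A(f,g)=\sum_{x\in A}\partial_Af(x)g(x)$. For any bilinear form we abbreviate $\sE_A(f):=\sE_A(f,f)$. Effective resistances in $\cG_n$ are at most $CR_n$, that is,
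\begin{equation}\label{res}
 (\osc_{V_n}f)^2\le CR_n\,\sE_{V_n}(f).
\end{equation}

The forms $\cE_N:=R_N\sE_{V_N}$ increase to a form $\cE$ with domain $\cF\subset C(K)$. The space $\cF$ is a Hilbert space for $\cE+\|\cdot\|_{L^2(m)}^2$, and we put $\cF_0:=\{f\in\cF:f|_{V_0}=0\}$. We write $\Delta$ for the associated Laplacian and $\partial^\perp$ for the normal derivative. The energy measure $\Gamma(f,g)$ is the non-atomic signed measure which gives $K_w$ the mass $\lim_NR_N\sE_{V_N\cap K_w}(f,g)$.

A function $\ell$ is \emph{harmonic} on a cell $A$ if $\partial_A\ell$ vanishes off the corners. It is then determined by its values at the corners, and it minimizes $\sE_A$ given these values. A function in $\cF$ is \emph{$M$-harmonic} if it is harmonic on all $M$-cells of every $\cG_N$. Such functions are dense in $\cF$, and those which vanish on $V_0$ are dense in $\cF_0$. If $\ell$ is $M$-harmonic, $|w|=M$ and $g\in\cF$, then $R_N\sE_{V_N\cap K_w}(\ell,g)=\Gamma(\ell,g)(K_w)$ for all $N\ge M$. If $\ell$ is $0$-harmonic, then
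\begin{equation}\label{harm}
 \osc_{K_w}\ell\le(3/5)^{|w|}\osc_K\ell .
\end{equation}

\subsection{Glauber-Kawasaki dynamics with a tagged particle}

Let $\Omega_N:=\{0,1\}^{V_N}$. For $\eta\in\Omega_N$, let $\eta^e=\eta^{yz}$ be obtained by exchanging $\eta_y$ and $\eta_z$, and let $\eta^y$ be obtained by flipping $\eta_y$. Put $D_eg(\eta):=g(\eta^e)-g(\eta)$. The dynamics of \cite{vMT} is the Markov process $\eta(t)$ generated by
\[
 \cL_Ng(\eta):=5^N\sum_{e\in E_N}D_eg(\eta)+\sum_{y\in V_N}c_y(\eta)[g(\eta^y)-g(\eta)] .
\]
At $a\in V_0$ the flip rate is
\[
 c_a(\eta):=(5/b)^N\big[\lambda_-(a)\eta_a+\lambda_+(a)(1-\eta_a)\big],
\]
with given $b>0$ and $\lambda_\pm(a)>0$. For $y\in V_N^0$, let $\Lambda_y$ be the set of sites within a fixed graph distance $L_0$ of $y$. The shapes $2^N(\Lambda_y-y)$ range over a finite set, and each shape $\Lambda$ has a limiting frequency $r_\Lambda$. The flip rate is $c_y(\eta):=c(\eta|_{\Lambda_y};2^N(\Lambda_y-y))$, where $c$ is a given positive function. We also allow $c\equiv0$, which is the model of \cite{CG}. With $\nu_\alpha$ the product Bernoulli measure of density $\alpha$, the reaction term and the death rate of a particle are
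\[
 \Phi(\alpha):=\sum_\Lambda r_\Lambda E_{\nu_\alpha}\big[(1-2\eta_0)c(\eta;\Lambda)\big],\qquad
 \gamma(\alpha):=\sum_\Lambda r_\Lambda E_{\nu_\alpha}\big[c(\eta;\Lambda)\,\big|\,\eta_0=1\big].
\]

Next we tag one particle. The state space is $\hat\Omega_N:=\{(x,\eta)\in V_N\times\Omega_N:\eta_x=1\}$. For $\xi=(x,\eta)$ and $e=\{y,z\}$ we put $\xi^e:=\xi$ if $\eta_y=\eta_z$. Otherwise $\xi^e:=(x',\eta^e)$, where $x'$ is the image of $x$ under the transposition of $y$ and $z$. Thus particles only jump to empty sites, which we call \emph{holes}. We call $\xi\to\xi^e$ a \emph{move}, and write $D_ev(\xi):=v(\xi^e)-v(\xi)$ and $L_A:=\sum_{e\subset A}D_e$. Functions on $V_N$ are regarded as functions of $\xi$ through $x$. The tagged process $\xi(t)=(X_t,\eta(t))$ is generated by
\[
 \hat\cL_Nv(x,\eta):=5^NL_{V_N}v(x,\eta)+\sum_{y\ne x}c_y(\eta)[v(x,\eta^y)-v(x,\eta)]-c_x(\eta)v(x,\eta).
\]
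The last term says that the particle dies when its site flips. We fix $T>0$, let $\zeta$ be the minimum of $T$ and the time of death, and put $X_t:=X_{\zeta-}$ after death. The expectation for the process started from $(x,\eta)$ is $\E^N_{x,\eta}$.

\subsection{The hydrodynamic equation}

Put $\rho_B:=\lambda_+/(\lambda_++\lambda_-)$ on $V_0$. The hydrodynamic equation is
\begin{equation}\label{HDL}
 \partial_t\rho=\frac23\Delta\rho+\Phi(\rho),\quad \rho_0=\rho_\circ,\qquad\text{and on }V_0\quad
 \begin{cases}
 \rho=\rho_B&\text{if }b<\frac53,\\
 \partial^\perp\rho=-(\lambda_++\lambda_-)(\rho-\rho_B)&\text{if }b=\frac53,\\
 \partial^\perp\rho=0&\text{if }b>\frac53.
 \end{cases}
\end{equation}
A sequence of laws on $\Omega_N$ is \emph{associated} to a function $\rho$ if $|V_N|^{-1}\sum_xf(x)\eta_x\to\int f\rho\,dm$ in probability for all $f\in C(K)$. We use the following result.

\begin{thm}[{\cite[Theorems 2.5 and 5.3]{vMT}}, and \cite{CG} for $c\equiv0$]\label{t:HDL}
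If the laws $\mu_N$ of $\eta(0)$ are associated to $\rho_\circ:K\to[0,1]$, then for each $t\le T$ the laws of $\eta(t)$ are associated to $\rho_t$, where $\rho$ is the unique weak solution of \eqref{HDL}.
\end{thm}

We call a probability measure $\mu$ on $\Omega_N$ \emph{$\kappa$-tolerant} if $\mu(\eta^x)\le\kappa\mu(\eta)$ for all $x$ and $\eta$.

\begin{assn}\label{a}
The initial laws $\mu_N$ are $\kappa$-tolerant for some $\kappa$ independent of $N$. They are associated to a profile $\rho_\circ\in\cF$, which equals $\rho_B$ on $V_0$ if $b<\frac53$.
\end{assn}

The main example is the product measure with marginals $\rho_\circ(x)$, for a profile with values in $(0,1)$. Let $\cF_b:=\cF_0$ if $b<\frac53$, and $\cF_b:=\cF$ otherwise. After subtracting a harmonic function which satisfies the boundary condition, \eqref{HDL} becomes a self-adjoint linear equation with a bounded source and an initial datum in the form domain $\cF_b$. Hence $\rho\in C([0,T];\cF)$. Lemma \ref{l:mu} below shows that $\rho$ stays away from $0$ and $1$.

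\subsection{The self-diffusion coefficient}

For a probability measure $\mu$ on $\Omega_N$, a cell $A$ and functions $v,v'$ on $\hat\Omega_N$ let
\[
 \sD_A(v,v'):=\frac12\sum_{x\in A}\sum_{e\subset A}E_\mu\big[\eta_x\,D_ev(x,\eta)\,D_ev'(x,\eta)\big].
\]
Let $\cA_n$ be the space of functions $\chi$ on $\hat\Omega_n$ which vanish when $x\in V_0$ and do not depend on $\eta|_{V_0}$. For $\alpha\in(0,1)$ and $\mu=\nu_\alpha$ we define $S_n(\alpha)$ by
\begin{equation}\label{Sn}
 \min_{\chi\in\cA_n}\sD_{V_n}(\ell+\chi)=\alpha\,S_n(\alpha)\,\sE_{V_n}(\ell)\qquad\text{for all $\ell$ harmonic on }V_n .
\end{equation}
This is possible because both sides are quadratic forms on the harmonic functions modulo constants, on which the symmetry group of the triangle acts irreducibly. Formula \eqref{Sn} takes the place of the variational formula on the lattice \cite{Spo}.

\begin{thm}[Self-diffusion coefficient]\label{t:S}
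The sequence $S_n(\alpha)$ is nonincreasing. Its limit $S$ is continuous on $(0,1)$ and satisfies $0<S(\alpha)<1-\alpha$.
\end{thm}

\subsection{The limiting diffusion}

For $u,g\in\cF_b$ let
\begin{multline}\label{form}
 \fa_t(u,g):=\frac23\int_KS(\rho_t)\,d\Gamma(u,g)+\frac23\int_K g\,\frac{1-S(\rho_t)}{\rho_t}\,d\Gamma(u,\rho_t)\\
 +\int_K\gamma(\rho_t)\,ug\,dm+\frac23\bone_{\{b=5/3\}}\sum_{a\in V_0}\lambda_-(a)u(a)g(a).
\end{multline}
In Euclidean notation, the first three terms belong to the generator
\[
 u\mapsto\frac23\operatorname{div}\big(S(\rho)\nabla u\big)-\frac23\,\frac{1-S(\rho)}\rho\,\nabla\rho\cdot\nabla u-\gamma(\rho)u ,
\]
whose conservative part has the form found on the lattice in \cite{Qua,Rez}. The next proposition is proved in Section \ref{s:back}.

\begin{prop}\label{p:back}
For $t\in(0,T]$ and $\phi\in\cF_b$ there is a unique $u\in L^2(0,t;\cF_b)\cap H^1(0,t;\cF_b^*)$ such that $u_t=\phi$ and $\partial_su_s=\fa_s(u_s,\cdot)$ for a.e.\ $s$. It is continuous on $[0,t]\times K$.
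\end{prop}

\begin{defn}[Martingale problem]\label{d:mp}
Consider a random pair $(X,\zeta)\in C([0,T];K)\times[0,T]$ such that $X$ is constant on $[\zeta,T]$. Its law solves the martingale problem if for all $t\in(0,T)$:
\begin{enumerate}
\item the event $\{X_t\in V_0,\ t<\zeta\}$ has probability $0$, and
\item for all $\phi\in\cF_b$ and $u$ as in Proposition \ref{p:back}, the process which equals $u_0(X_0)$ at $s=0$ and $u_s(X_s)\bone_{\{s<\zeta\}}$ for $0<s\le t$ is a martingale in the filtration of $(X_s,\bone_{\{s<\zeta\}})_s$.
\end{enumerate}
\end{defn}

\subsection{The invariance principle}

\begin{thm}[Invariance principle]\label{t}
Let $b>0$ and let Assumption \ref{a} hold. For each $x\in K$ the martingale problem has a unique solution $\mathbf P_x$ with $X_0=x$, and $x\mapsto\mathbf P_x$ is weakly continuous. Moreover, for every bounded continuous $F:D([0,T];K)\times[0,T]\to\R$,
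\[
 \lim_{N\to\infty}E_{\mu_N}\Big[\max_{x:\,\eta_x=1}\big|\E^N_{x,\eta}F(X,\zeta)-\mathbf E_xF(X,\zeta)\big|\Big]=0 .
\]
\end{thm}

In particular, let $x_N\to x$, condition $\mu_N$ on $\eta_{x_N}=1$, and tag the particle at $x_N$. Then the law of $(X,\zeta)$ converges to $\mathbf P_x$. If $c\equiv0$, $b>\frac53$ and $\rho_\circ\equiv\alpha$, the limit is the reflected Brownian motion on $K$ with generator $\frac23S(\alpha)\Delta$.

\section{Proof of Theorem \ref{t}}\label{s:pf}

This section proves Theorem \ref{t}, taking Lemma \ref{l:repl} and Theorem \ref{t:S} for granted. Their proofs in Section \ref{s:repl} use only Sections \ref{s:env} and \ref{s:label}. Constants $C$ do not depend on $N$ and may change from line to line. We write $k_A:=\sum_{x\in A}\eta_x$ and $\bar\eta_A:=k_A/|A|$, and $\|\cdot\|$ is the $L^2$ norm of the measure at hand. We enlarge $\kappa$ so that $\kappa\ge\lambda_\pm/\lambda_\mp$.

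\subsection{Preparation: bounds on the unlabelled process}\label{s:env}

We call a probability measure $\mu$ \emph{$\delta$-regular} if, for each set $A$ of sites, the events $\{k_A=0\}$ and $\{k_A=|A|\}$ have probability at most $(1-\delta)^{|A|}$. A union bound over subsets of $A$ then gives $\delta'=\delta'(\delta)>0$ such that
\begin{equation}\label{reg}
 \mu\big(\bar\eta_A\notin[\delta',1-\delta']\big)\le2e^{-|A|/C},\qquad\text{hence}\qquad
 E_\mu\big[(k_A\vee1)^{-p}\big]\le C_p|A|^{-p}\quad(p\ge1).
\end{equation}
The Fisher information of a measure $\mu$ on an edge, on a cell and on the whole graph is
\[
 \sI_e:=\sum_\eta(D_e\sqrt\mu)^2,\qquad \sI_A:=\sum_{e\subset A}\sI_e,\qquad \cI:=R_N\sI_{V_N}.
\]
We will often use the integration by parts
\begin{equation}\label{ibp}
 \big|E_\mu[g\,\nabla_e\eta]\big|\le\tfrac12E_\mu|D_eg|+\|g\|\,\sI_e^{1/2}.
\end{equation}
To see it, let a prime denote evaluation at $\eta^e$. Then $E_\mu[g\nabla_e\eta]=\frac12\sum_\eta(\mu g-\mu'g')\nabla_e\eta$, and $\mu g-\mu'g'=\sqrt{\mu\mu'}(g-g')+(\sqrt\mu-\sqrt{\mu'})(\sqrt\mu g+\sqrt{\mu'}g')$.

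\begin{lem}\label{l:mu}
Let $\mu_t$ be the law of $\eta(t)$. There are $\delta,t_*>0$ and $C$, independent of $N$, such that
\begin{enumerate}[(a)]
\item $\mu_t$ is $\delta$-regular for all $t$;
\item $\mu_t$ is $4\kappa$-tolerant for $t\le t_*$;
\item $\int_0^T\cI(\mu_t)\,dt\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $c_-\le c_+$ be positive bounds for $\lambda_\pm$ and for $c$ (unless $c\equiv0$). Put $F_t(A):=\mu_t(k_A=|A|)$. Then
\[
 \partial_tF_t(A)\le5^N\sum_e[F_t(A^e)-F_t(A)]+\sum_{x\in A}s_x\big[c_+F_t(A\setminus x)-(c_++c_-)F_t(A)\big],
\]
where $A^e$ is the image of $A$ under the transposition along $e$, and $s_x\in\{0,1,(5/b)^N\}$ is the speed of the flips at $x$. This linear system satisfies the comparison principle. For small $\delta$, the function $(1-\delta)^{|A|}$ is a supersolution, and it dominates $F_0(A)\le(\kappa/(1+\kappa))^{|A|}$. Holes are treated in the same way.

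(b) Let $r(t)$ solve $r'=C_1r^2$ with $r(0)=2\kappa$, and put $g_t(x,\eta):=\mu_t(\eta^x)-r(t)\mu_t(\eta)$. Initially $g<0$. Suppose that $g$ first vanishes at some $(t,x,\eta)$, and consider the contributions of the forward equation to $\partial_tg_t(x,\eta)$.

Exchanges contribute a sum of values of $g_t$, which is nonpositive. The same holds for flips at sites $y\ne x$ whose rate does not depend on $\eta_x$. If $x\in V_0$, the flip at $x$ contributes $(1+r)[c_x(\eta)-rc_x(\eta^x)]\mu_t(\eta)\le0$. The remaining flips are bounded in number and in rate, and contribute at most $Cr^2\mu_t(\eta)$. For $C_1>C$ we get $\partial_tg_t(x,\eta)<0$, a contradiction. So we can take $t_*:=1/(4C_1\kappa)$.

(c) Let $\lambda$ be harmonic with boundary values $\log(\lambda_+/\lambda_-)$, and let $\nu(\eta)$ be proportional to $\exp\sum_x\lambda(x)\eta_x$. The relative entropy $H_t$ of $\mu_t$ with respect to $\nu$ lies in $[0,C3^N]$. The boundary flips are reversible for $\nu$ and do not increase $H_t$. With $f:=\mu_t/\nu$, the other flips contribute at most $\sum_{y\in V_N^0}E_{\mu_t}[c_yf(\eta^y)/f(\eta)]\le C3^N$ to $H_t'$. By \eqref{ibp} with $g=1$, the exchanges contribute at most
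\[
 -2\cdot5^N\sI_{V_N}+5^NE_{\mu_t}[\sE_{V_N}(\lambda,\eta)]\le3^N\big(-2\cI+\cE(\lambda)^{1/2}\cI^{1/2}\big).
\]
Hence $H_t'\le3^N(C-\cI)$.
\end{proof}

The moving particle lemma \cite[Theorem 1.1]{Chen} states that on a finite connected graph with effective resistance $R_{\rm eff}$,
\begin{equation}\label{mpl}
 \|g(\eta^{yz})-g(\eta)\|^2\le R_{\rm eff}(y,z)\sum_e\|D_eg\|^2
\end{equation}
under any Bernoulli product measure. By restricting $g$ to a fixed particle number, it holds for every permutation invariant measure. It yields a 2-blocks estimate without spatial averaging.

\begin{lem}\label{l:2b}
Let $W$ be an $M$-cell, $\mu$ a finite measure on $\Omega_N$, and $f$ a function of $n$ sites in $W$. Put $\hat f(\alpha):=E_{\nu_\alpha}f$. Then
\[
 \Big|\sum_\eta\mu(\eta)\big[f(\eta)-\hat f(\bar\eta_W)\big]\Big|\le C\Big[\big((3/5)^MR_N\sI_W\big)^{1/2}+|W|^{-1}\Big],
\]
where $C$ depends only on $n$, $\|f\|_\infty$ and the mass of $\mu$.
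\end{lem}

\begin{proof}
Exchange each of the $n$ sites with an independent uniform site of $W$. By \eqref{res} and \eqref{mpl}, each exchange moves $\sqrt\mu$ by at most $C(R_{N-M}\sI_W)^{1/2}$ in $\ell^2(\Omega_N)$. This bounds the change of $\sum\mu f$. With probability $1-O(|W|^{-1})$ all $2n$ sites are distinct, and then $f$ is evaluated at the random sites. The average of this value is $\hat f(\bar\eta_W)$.
\end{proof}

\subsection{Preparation: exchanging labels}\label{s:label}

Two adjacent particles cannot swap directly. With one hole they may even be unable to pass each other at a bottleneck, but two holes suffice.

\begin{lem}\label{l:irr}
Let $H$ be a connected union of triangles and $1\le k\le|H|-2$. Then all tagged configurations on $H$ with $k$ particles are connected by moves along the edges of these triangles.
\end{lem}

\begin{proof}
Call two particles $x,y$ of $\eta$ equivalent if $(x,\eta)$ and $(y,\eta)$ are connected. This relation is carried along by moves. Unlabelled configurations with $k$ particles are connected, and one of them has a connected set of occupied sites. So it suffices to show that particles in a common triangle $\sT$ are equivalent.

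If $\sT$ has two particles and a hole, three moves exchange the particles. Let $\sT=\{x,y,z\}$ be full. Each component of $H\setminus\sT$ contains the two other sites of the second triangle at some vertex of $\sT$. We say that the holes of this component are behind that vertex. If a hole is behind $x$, the particle at $x$ can leave $\sT$, so the particles at $y$ and $z$ are equivalent. If there are holes behind two different vertices, we are done. Otherwise two holes are behind, say, $x$. Bring both to the second triangle $\sT'$ at $x$, move the particle at $x$ into $\sT'$, and move the particle at $y$ to $x$. These two particles now share $\sT'$ with a hole, and so they are equivalent.
\end{proof}

Let $v$ be a function on $\hat\Omega_N$. We write $v_A$, $\osc_Av$ and $\max v$ for the average of $v(\cdot,\eta)$ over the particles in $A$, its oscillation over them, and its maximum over all particles. These are functions of $\eta$, set to $0$ if there is no such particle. We also put
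\[
 \av v:=\frac1{|V_N|}\sum_x\eta_xv(x,\eta),\qquad P_v(x):=E_\mu[\eta_xv(x,\eta)].
\]
For any site $y$ let $\tilde v(y,\eta)$ be the value of $v(\cdot,\eta)$ at the particle closest to $y$, with a fixed rule for ties and $\tilde v:=0$ if $\eta\equiv0$. Let $r_e(\eta)\ge1$ be the smallest $r$ such that there are a particle and two holes within graph distance $r$ of $e$. If there is no such $r$, we call $\eta$ degenerate and put $r_e:=2^{N+1}$. Let $\omega_e:=\exp(C_0r_e)$, with $C_0\ge1$ chosen in the next proof. A ball of radius $r\le2^{N+1}$ contains at least $r^{\log3/\log2}/C$ sites, and $\log3/\log2>1$. Hence, for $\delta$-regular $\mu$,
\begin{equation}\label{mom}
 E_\mu[\omega_e^p]\le C_p\qquad\text{for all }p\ge1 .
\end{equation}
We define
\[
 \sJ_A(v):=\sum_{e\subset A}E_\mu\big[\omega_e^{-1}(\nabla_e\tilde v)^2\big],\qquad \cJ(v):=R_N\sJ_{V_N}(v),\qquad \cD(v):=R_N\sD_{V_N}(v).
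\]

\begin{lem}[Exchange of labels]\label{l:label}
For every probability measure $\mu$ and every $v$,
\[
 \cJ(v)\le C\cD(v)+C\|v\|_\infty^2\,\cI+Ce^{-2^N}\|v\|_\infty^2 .
\]
The second term can be omitted if $\mu$ is $4\kappa$-tolerant. The third can be omitted if $v$ vanishes on degenerate configurations.
\end{lem}

\begin{proof}
The third term bounds the contribution of the degenerate configurations. Let $\eta$ be nondegenerate, $e=\{y,z\}$ and $r=r_e(\eta)$. Join $e$ by shortest paths to two closest holes and to the particles which define $\tilde v(y,\eta)$ and $\tilde v(z,\eta)$. Let $H$ be the union of the triangles which meet $e$ or these paths. Then $|H|\le Cr$. By Lemma \ref{l:irr}, the two tagged configurations are joined by at most $|H|2^{|H|}$ distinct moves $((x',\eta'),e')$ in $H$. Both have the same unlabelled configuration $\eta$. Summing the increments of $\sqrt\mu\,v$ along these moves, we get
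\[
 \mu(\eta)\big(\nabla_e\tilde v(\cdot,\eta)\big)^2\le e^{Cr}\sum_{\text{moves}}\Big[\mu(\eta')\big(D_{e'}v(x',\eta')\big)^2+\|v\|_\infty^2\big(D_{e'}\sqrt\mu(\eta')\big)^2\Big].
\]
If $\mu$ is $4\kappa$-tolerant, we sum the increments of $v$ instead and use $\mu(\eta)\le(4\kappa)^{|H|}\mu(\eta')$. This gives the same bound without the last term.

For given $r$ and $(\eta',e')$ there are at most $e^{Cr}$ choices of $(H,e,x',\eta)$. Indeed, $H$ is a connected set of at most $Cr$ sites which contains $e$, $e'$ and $x'$, and $\eta=\eta'$ off $H$. We take $C_0$ larger than the sum of these exponents, divide by $\omega_e$, and sum over $e$, $\eta$ and $r$.
\end{proof}

\begin{lem}\label{l:mor}
Let $\mu$ be $\delta$-regular, let $W$ range over the $M$-cells, and let $A$ be any cell. Then
\begin{align}
 E_\mu\big[\max_W\osc_Wv\big]&\le C(2/3)^{M/2}\cJ(v)^{1/2}&&(0\le M\le N),\label{mor}\\
 E_\mu[\max v]&\le C4^M\|\av v\|+C(2/3)^{M/2}\cJ(v)^{1/2}&&(M\ge0,\ v\ge0),\label{sup}\\
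 \cE_N(P_v)&\le C\big(\cD(v)+\cJ(v)+\|v\|_\infty^2\cI\big),\label{EP}\\
 \sum_{e\subset A}|\nabla_ef|\,E_\mu|D_ev_A|&\le C|A|^{-1/2}\sE_A(f)^{1/2}\sD_A(v)^{1/2}&&(f:A\to\R).\label{avg}
\end{align}
\end{lem}

\begin{proof}
Put $J(\eta):=R_N\sum_e\omega_e^{-1}(\nabla_e\tilde v)^2$, so that $E_\mu J=\cJ(v)$. Let $\vartheta$ be the unit current flow in an $M$-cell between two of its corners $a,a'$. Then $\tilde v(a')-\tilde v(a)=\sum_e\vartheta(e)\nabla_e\tilde v$, and thus
\[
 |\tilde v(a')-\tilde v(a)|^2\le YJ,\qquad Y:=R_N^{-1}\sum_e\vartheta(e)^2\omega_e .
\]
By \eqref{res}, \eqref{mom} and Minkowski's inequality, $E_\mu Y^p\le C_p(3/5)^{Mp}$. Let $\Theta$ be the maximum of $(3/2)^MY$ over all $M$, all $M$-cells and all pairs of corners. Then $E_\mu\Theta^p\le C_p\sum_M3^M(9/10)^{Mp}$, which is finite for large $p$. Each site of $W$ is joined to a corner of $W$ by a chain which has, for each $M'>M$, one step between corners of an $M'$-cell. Hence $\osc_W\tilde v\le C(2/3)^{M/2}(\Theta J)^{1/2}$, and \eqref{mor} follows.

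For \eqref{sup} with $M\le N$, let $W$ contain a maximizing particle. Then $\max v\le v_W+\osc_Wv$ and $v_W\le C3^M\av v\,|W|/k_W$. By \eqref{reg} with $p=4$, the maximum of $|W|/(k_W\vee1)$ over $W$ has norm at most $C3^{M/4}\le C(4/3)^M$. For $M>N$ we use $\max v\le|V_N|\av v$.

For $e=\{y,z\}$ we have $\nabla_eP_v=E_\mu[g\nabla_e\eta]+E_\mu[\eta_y\eta_z\nabla_e\tilde v]$. Here $g$ is the value of $v$ at the particle on $e$ if there is exactly one, and $g=0$ otherwise. Now \eqref{ibp} and \eqref{mom} give \eqref{EP}.

Finally, a move in $A$ maps the particles in $A$ bijectively to those after the move. Therefore
\begin{equation}\label{jen}
 (D_ev_A)^2\le(k_A\vee1)^{-1}\sum_{x\in A}\eta_x(D_ev(x,\eta))^2\qquad(e\subset A),
\end{equation}
and \eqref{avg} follows from the Cauchy--Schwarz inequality and \eqref{reg}.
\end{proof}

\subsection{The conditional density of the tagged particle}

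We fix any rule which selects a particle $x_N(\eta)$ of $\eta$. Let $\P_N$ be the law of the tagged process started from $(x_N(\eta),\eta)$ with $\eta\sim\mu_N$. On the event $\eta\equiv0$, whose probability vanishes in the limit, we put $\zeta=0$ and $X\equiv a_0$. At time $t$, all the functionals above refer to the measure $\mu_t$.

Let $\tau\le\sigma$ be stopping times, and let $Z\in[0,1]$ be measurable at time $\tau$. For $t<T$, the \emph{density of $(Z,\tau,\sigma)$} is
\[
 h_t(\xi):=\frac{|V_N|}{\mu_t(\eta)}\,p_t(\xi),\qquad p_t(\xi):=\E_N\big[Z;\ \tau\le t<\sigma\wedge\zeta,\ \xi(t)=\xi\big],\qquad\xi=(x,\eta).
\]
We write $h^*$ for the density of $(1,0,\infty)$. Up to the factor $|V_N|$, it is the conditional law of the particle given $\eta(t)$. In particular,
\begin{equation}\label{L1}
 0\le h_t\le h_t^*\le|V_N|\qquad\text{and}\qquad\av{h_t^*}\le1\quad\text{for every }\eta .
\end{equation}

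\begin{lem}\label{l:en}
For $p\in\{\frac32,2\}$ and $t_1<t_2$,
\[
 E_{\mu_{t_2}}\av{h_{t_2}^p}+\frac1C\int_{t_1}^{t_2}\cD(h_t^{p/2})\,dt\le E_{\mu_{t_1}}\av{h_{t_1}^p}+p\sup_{t_1\le t\le t_2}\|h_t\|_\infty^{p-1}\,\P_N(t_1<\tau\le t_2).
\]
\end{lem}

\begin{proof}
By the strong Markov property, $dp_t=\hat\cL_N^*p_t\,dt+d\beta^\tau-d\beta^\sigma$, where $\beta^\tau(dt,\xi):=\E_N[Z;\tau\in dt,\ \tau<\zeta,\ \xi(\tau)=\xi]$ and $\beta^\sigma$ is defined likewise. The function $w_t(x,\eta):=\mu_t(\eta)/|V_N|$ solves $\partial_tw=\hat\cL_N^*w+B$, where $B\ge0$ accounts for the birth of a particle at $x$.

Let $F(h):=h^p$, and differentiate $E_{\mu_t}\av{F(h_t)}=\sum_\xi wF(p_t/w)$. A transition $\xi'\to\xi$ of rate $q$ contributes
\[
 -q\,w(\xi')\big[F(h(\xi'))-F(h(\xi))-F'(h(\xi))(h(\xi')-h(\xi))\big]\le-\frac qC\,w(\xi')\big[h(\xi')^{p/2}-h(\xi)^{p/2}\big]^2 .
\]
We keep these terms for the moves and drop them for the flips. Killing contributes $-c_xwF(h)\le0$, births contribute $B[F(h)-hF'(h)]\le0$, and $\beta^\sigma$ contributes nonpositively. By convexity, $\beta^\tau$ contributes at most $F'(\sup h)$ times its mass.
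\end{proof}

\begin{lem}[Nash estimate]\label{l:nash}
For $0<t\le t_*$ we have $E_{\mu_t}\av{(h_t^*)^2}\le Ct^{-4/5}$. If $h$ is the density of $(Z,0,\sigma)$ and $\e\le t_*$, then
\begin{equation}\label{short}
 \int_0^\e\big(\cJ(h_t)^{1/2}+E_{\mu_t}\max h_t\big)\,dt\le C\e^{1/10}.
\end{equation}
\end{lem}

\begin{proof}
Let $t\le t_*$. Lemmas \ref{l:mu}(b) and \ref{l:label} and \eqref{L1} give $\cJ(h_t)\le C(1+\cD(h_t))$. We use \eqref{L1} in \eqref{sup} and optimize over $M$. Since $\log4/\log24<4/9$, this gives
\[
 E_{\mu_t}\av{h_t^2}\le E_{\mu_t}\max h_t\le C(1+\cD(h_t))^{4/9}.
\]
By Lemma \ref{l:en}, $y(t):=E_{\mu_t}\av{(h_t^*)^2}$ then satisfies $y'\le C-y^{9/4}/C$. Hence $y(t)\le Ct^{-4/5}$. Next, Lemma \ref{l:en} and $h\le h^*$ give $\int_{t/2}^{t}\cD(h_s)\,ds\le Ct^{-4/5}$, and so $\int_{t/2}^{t}\cD(h_s)^{1/2}ds\le Ct^{1/10}$. We sum over $t=2^{-i}\e$ to get \eqref{short}.
\end{proof}

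For $0<s\le t_*$ and $A\ge1$, let $\cB_{s,A}$ be the event that $\zeta\le s$ or $h_s^*(\xi(s))\le A$. By Lemma \ref{l:nash},
\begin{equation}\label{trunc}
 \P_N(\cB_{s,A}^c)\le Cs^{-4/5}/A .
\end{equation}
Suppose that $\tau\ge s$ and that $Z$ vanishes off $\cB_{s,A}$. The function $Aw$ is a supersolution of the forward equation, so $h_t\le A$ for all $t$. Lemmas \ref{l:en}, \ref{l:label} and \ref{l:mu}(c) then give
\begin{equation}\label{bdd}
 \int_s^T\big(\cD(h_t)+\cJ(h_t)+\cJ(h_t^{3/4})+\cI(\mu_t)\big)\,dt\le C_A .
\end{equation}
From here on, tolerance is no longer needed.

\subsection{Tightness}

\begin{prop}\label{p:tight}
The laws of $(X,\zeta)$ under $\P_N$ are tight. Under any limit point, $X$ is continuous, and it is constant on $[\zeta,T]$. Moreover, $\zeta>0$ a.s.\ if $b\ge\frac53$, and $X_0\in V_0$ a.s.\ on $\{\zeta=0\}$ if $b<\frac53$.
\end{prop}

\begin{proof}
Let $\psi$ be a finite linear combination of Neumann eigenfunctions of $\Delta$. Such functions are dense in $\cF$, and hence in $C(K)$. Testing $\Delta\psi$ against the $N$-harmonic extension of $\bone_{\{x\}}$ shows that $\Delta_N\psi(x):=5^N\sum_{y\sim x}[\psi(y)-\psi(x)]$ is bounded uniformly in $N$ and $x\in V_N$. We have
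\[
 5^NL_{V_N}\psi(x,\eta)=\Delta_N\psi(x)-5^N\sum_{y\sim x}\eta_y[\psi(y)-\psi(x)].
\]
We multiply by $\eta_xh(x,\eta)$, sum over $x$ and symmetrize. This gives the identity
\[
 \av{h\,5^NL_{V_N}\psi}=\av{h\,\Delta_N\psi}+\frac{5^N}{|V_N|}\sum_{e=\{y,z\}}\eta_y\eta_z\,\nabla_e\tilde h\,\nabla_e\psi ,
\]
which expresses the drift by label exchanges. Note that $|\nabla_e\tilde h|\le2(\max h)^{1-p/2}|\nabla_e(\tilde h^{p/2})|$ for $p\in\{\frac32,2\}$. Let $\sigma\le T$. Dynkin's formula, H\"older's inequality and \eqref{mom} yield
\begin{equation}\label{drift}
 \big|\E_N[Z(\psi(X_\sigma)-\psi(X_\tau))]\big|\le C_\psi\int_0^T\Big(E_{\mu_t}\av{h_t}+\cJ(h_t^{p/2})^{1/2}\big(E_{\mu_t}\max h_t\big)^{1-p/2}\Big)dt .
\end{equation}

We apply \eqref{drift} in two situations.
\begin{enumerate}[(i)]
\item $\tau=0$ and $\sigma\le\e\le t_*$. With $p=2$, \eqref{short} bounds the right-hand side by $C_\psi\e^{1/10}$.
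\item $s\le\tau\le\sigma\le\tau+\e$, and $Z=0$ off $\cB_{s,A}$. Then $\int E_{\mu_t}\av{h_t}\,dt\le\e$. By \eqref{sup}, \eqref{L1} and \eqref{bdd}, $\int E_{\mu_t}\max h_t\,dt\le C4^M\e^{1/2}+C_A(2/3)^{M/2}$ for every $M$. With $p=\frac32$ and \eqref{bdd}, the right-hand side of \eqref{drift} tends to $0$ as $\e\to0$.
\end{enumerate}
In both cases the convergence is uniform in $N,Z,\tau,\sigma$, and by density it extends to all $\psi\in C(K)$. We expand
\[
 |X_\sigma-X_\tau|^2=|X_\sigma|^2-|X_\tau|^2-2X_\tau\cdot(X_\sigma-X_\tau)
\]
and absorb the coordinates of $X_\tau$ into $Z$. Hence $\E_N[Z|X_\sigma-X_\tau|^2]\to0$ uniformly in both cases.

Taking for $\sigma$ an exit time in (i), we see that $\sup_{t\le s}|X_t-X_0|\to0$ in probability as $s\to0$, uniformly in $N$. Together with (ii) and \eqref{trunc}, this verifies Aldous' criterion \cite{Ald}. The jumps of $X$ have size $2^{-N}$, so limit paths are continuous.

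Death away from $V_0$ before time $\e$ has probability at most $C\e$. This proves the claim for $b<\frac53$. For $b\ge\frac53$, death at $V_0$ before time $\e$ has probability at most $C\int_0^\e E_{\mu_t}\max h_t^*\,dt\le C\e^{1/10}$.
\end{proof}

\subsection{The limiting density is a weak solution}

The following lemma is the core of the paper. We identify a block $Q$ of size $n$ with $V_n$, and extend functions in $\cA_n$ by $0$ when $x\notin Q$.

\begin{lem}[Replacement of the current]\label{l:repl}
Let $\delta,\e>0$. For all large $n$ and all $\alpha\in[\delta,1-\delta]$ there exist
\begin{itemize}
\item a linear map $\ell\mapsto\chi^\alpha[\ell]\in\cA_n$ on the harmonic functions, with $|\chi^\alpha[\ell]|\le2\osc_{V_n}\ell$, and
\item a function $f^\alpha\ge0$ on $\Omega_n$ with $E_{\nu_\alpha}f^\alpha\le\e^2$,
\end{itemize}
with the following property. For every $N\ge n$, every $\delta$-regular $\mu$ on $\Omega_N$, every block $Q$ of size $n$, every $\ell$ harmonic on $Q$ and every $v$,
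\begin{multline}\label{repl}
 \Big|\sum_{x\in Q}E_\mu\big[\eta_x\,v\,L_Q(\ell+\chi^\alpha[\ell])\big]+S(\alpha)\,\sE_Q(\ell,P_v)+(1-S(\alpha))\,E_\mu\big[v_Q\,\sE_Q(\ell,\eta)\big]\Big|\\
 \le\sE_Q(\ell)^{1/2}\Big\{\big(E_\mu f^\alpha(\eta|_Q)\big)^{1/2}\sD_Q(v)^{1/2}+\e\,\sJ_Q(v)^{1/2}+C_n\sI_Q^{1/2}\|\osc_Qv\|\Big\}.
\end{multline}
\end{lem}

\begin{prop}\label{p:id}
Let $0<s<T$ and $s_0:=s\wedge t_*$. Let $Z_N\in[0,1]$ be measurable at time $s$ and vanish off $\cB_{s_0,A}$. Suppose that $(Z_N,X,\zeta)$ converges in law to $(Z,X,\zeta)$ along a subsequence. Then for $s<t<T$ the measure $\E[Z;\,t<\zeta,\,X_t\in\cdot\,]$ is bounded by $Am$, and for $\phi$ and $u$ as in Proposition \ref{p:back},
\begin{equation}\label{id}
 \E[Z\phi(X_t);\,t<\zeta]=\E[Zu_s(X_s);\,s<\zeta].
\end{equation}
\end{prop}

\begin{proof}
Let $h$ be the density of $(Z_N,s,\infty)$ and $P^N_t:=P_{h_t}$. Then $h\le A$ and \eqref{bdd} holds. In this proof constants may depend on $A$ and on the test function.

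\step1{The limit $P$}
The measure $\E_N[Z_N;\,t<\zeta,\,X_t\in\cdot\,]$ has weights $P_t^N(x)/|V_N|$. If $t$ is not an atom of the limit law of $\zeta$, it converges to $\E[Z;\,t<\zeta,\,X_t\in\cdot\,]$. The latter is weakly right-continuous in $t$, so for all $t\in[s,T)$ it equals $P_t\,dm$ with $0\le P_t\le A$.

By \eqref{EP} and \eqref{bdd}, the $N$-harmonic extensions of $P^N$ are bounded in $L^2(s,T;\cF)$. Hence they converge weakly to $P$ in this space. In particular, $P^N_\bullet(a)\to P_\bullet(a)$ weakly in $L^2(s,T)$ for every $a\in\bigcup_MV_M$. The probability of dying at $a\in V_0$ is at most $1$, so $\int P_t^N(a)\,dt\le C(3b/5)^N$. Thus $P\in L^2(s,T;\cF_b)$.

We claim that for all $M_0$ and all $M_0$-harmonic $g\in\cF_b$,
\begin{equation}\label{weak}
 \int_KP_{t_2}g\,dm-\int_KP_{t_1}g\,dm=-\int_{t_1}^{t_2}\fa_t(g,P_t)\,dt,\qquad s\le t_1<t_2<T .
\end{equation}
By density, \eqref{weak} implies $P\in H^1(s,T;\cF_b^*)$. Then $r\mapsto\int P_ru_r\,dm$ is constant on $[s,t]$, which is \eqref{id}. By right-continuity it suffices to prove \eqref{weak} when $t_1,t_2$ are not atoms of $\zeta$.

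\step2{The corrected test function}
Fix $\e>0$, and take $n$ as in Lemma \ref{l:repl} with $3^{-n/2}\le\e$. Let $M\ge M_0$. Below, $W$ ranges over the $M$-cells and $Q$ over the blocks of size $n$. A bar with subscript $W$ denotes the $m$-average over the corresponding set $K_w$.

Partition $[t_1,t_2]$ into short intervals. On an interval with left endpoint $t'$ put $\alpha_W:=(\bar\rho_{t'})_W\in[\delta,1-\delta]$ and
\[
 \Psi:=g+\sum_W\sum_{Q\subset W}\chi^{\alpha_W}[g|_Q].
\]
Since $\rho$ is uniformly continuous, we can take the mesh so small, depending only on $n$, that $\nu_{(\bar\rho_t)_W}\le2\nu_{\alpha_W}$ on $\Omega_n$ for all $t$ in the interval.

We have $\|\Psi-g\|_\infty\to0$ as $N\to\infty$. For $e\subset Q$, the increment $D_e\Psi$ vanishes unless $x\in Q$, and then it only involves the corrector of $Q$. The correctors are not affected by flips at $V_0$, and at most $|Q|$ other flips affect $\Psi(x,\cdot)$. Hence, by the forward equation, the left-hand side of \eqref{weak} is the limit of the integral over $[t_1,t_2]$ of
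\begin{equation}\label{three}
 \frac{3^N}{|V_N|}\,\mathsf X_t-\frac1{|V_N|}\sum_{x\in V_N^0}E_{\mu_t}[\eta_xc_xh_t]\,g(x)-\frac{(5/b)^N}{|V_N|}\sum_{a\in V_0}\lambda_-(a)P_t^N(a)g(a),
\end{equation}
where $\mathsf X_t:=R_N\sum_Q\sum_{x\in Q}E_{\mu_t}[\eta_xh_tL_Q\Psi]$. Recall that $3^N/|V_N|\to\frac23$. The last term of \eqref{three} is zero if $b<\frac53$, since then $g|_{V_0}=0$. Otherwise, by Step 1, its integral converges to the boundary term in \eqref{weak}.

\step3{Replacing the current}
We apply \eqref{repl} in each block. Then we replace $(h_t)_Q$ by $(h_t)_W$. For this we use \eqref{ibp} with the function $((h_t)_Q-(h_t)_W)\bone_{\{k_Q\ge1\}}$, which is bounded by $\osc_Wh_t$, together with \eqref{avg} for $Q$ and for $W$. Summing over the blocks, we get
\begin{equation}\label{X}
 \mathsf X_t=-R_N\sum_W\Big\{S(\alpha_W)\,\sE_W(g,P_t^N)+(1-S(\alpha_W))\,E_{\mu_t}\big[(h_t)_W\,\sE_W(g,\eta)\big]\Big\}+\mathrm{Err}_t,
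\end{equation}
where, by the Cauchy--Schwarz inequality,
\[
 |\mathrm{Err}_t|\le C\Big(\e+\max_W\max_{Q\subset W}\big(E_{\mu_t}f^{\alpha_W}(\eta|_Q)\big)^{1/2}\Big)\big(\cD(h_t)+\cJ(h_t)\big)^{1/2}+C_n\cI^{1/2}\max_W\|\osc_Wh_t\| .
\]
Note that $f^\alpha\le C_n$. Lemma \ref{l:2b}, Theorem \ref{t:HDL} and the choice of the mesh give
\[
 \limsup_{N\to\infty}\int_{t_1}^{t_2}\max_W\max_{Q\subset W}E_{\mu_t}f^{\alpha_W}(\eta|_Q)\,dt\le C\e^2+C_n(3/5)^{M/2}.
\]
By \eqref{mor}, $\|\osc_Wh_t\|^2\le C(2/3)^{M/2}\cJ(h_t)^{1/2}$. With \eqref{bdd} we conclude that
\[
 \limsup_{N\to\infty}\int_{t_1}^{t_2}|\mathrm{Err}_t|\,dt\le C\e+C_n(2/3)^{M/4}.
\]

\step4{Decoupling the density from the environment}
Let $W'\subset W$ be an $M'$-cell, and let $f$ be a bounded function of a fixed number of sites in $W'$. By \eqref{jen}, the Fisher information on $W$ of the measure $(1+(h_t)_W)\mu_t$ is at most $C(\sI_W+\sD_W(h_t))$. We apply Lemma \ref{l:2b} to this measure and to $\mu_t$, and subtract:
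\begin{equation}\label{dec}
 \big|E_{\mu_t}\big[(h_t)_W\big(f-\hat f(\bar\eta_{W'})\big)\big]\big|\le C(3/5)^{M'/2}\big(\cI+\cD(h_t)\big)^{1/2}+C|W'|^{-1}.
\end{equation}
By Theorem \ref{t:HDL}, $\bar\eta_{W'}\to(\bar\rho_t)_{W'}$ in probability. Moreover $(h_t)_W\,\bar\eta_W=|W|^{-1}\sum_{x\in W}\eta_xh_t$, so that $E_{\mu_t}[(h_t)_W]\to(\bar P_t)_W/(\bar\rho_t)_W$ for a.e.\ $t$.

Take $f=\eta_a$ for a corner $a$ of $W$, and let $W'\ni a$ shrink after $N\to\infty$. Then \eqref{dec} shows that $E_{\mu_t}[(h_t)_W\eta_a]\to\rho_t(a)(\bar P_t)_W/(\bar\rho_t)_W$ in $L^1(dt)$. Since $g$ is harmonic on $W$, the expression $R_N\sE_W(g,\cdot)$ is a linear combination of the three corner values with coefficients independent of $N$. Hence the time integral of the first term on the right of \eqref{X} converges to that of
\[
 -\sum_{|w|=M}\Big\{S(\alpha_W)\,\Gamma(g,P_t)(K_w)+(1-S(\alpha_W))\frac{(\bar P_t)_W}{(\bar\rho_t)_W}\,\Gamma(g,\rho_t)(K_w)\Big\}.
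\]

In the second term of \eqref{three} we replace $h_t$ by $(h_t)_W$ using \eqref{mor}, and $g$ by $\bar g_W$. We discard the sites within distance $L_0$ of the corners, and apply \eqref{dec} with $W'=W$ and $f=\eta_xc_x$. By self-similarity, the frequencies of the shapes in $W$ tend to $r_\Lambda$. Therefore the average of $\hat f(\alpha)$ over $x\in W$ tends to $\alpha\gamma(\alpha)$, uniformly in $\alpha$. Up to an error which vanishes as $M\to\infty$, the time integral of this term converges to that of
\[
 -3^{-M}\sum_W\bar g_W\,\gamma\big((\bar\rho_t)_W\big)(\bar P_t)_W .
\]

Finally we let the mesh tend to $0$, then $M\to\infty$, and then $\e\to0$. The functions $S$, $\gamma$ and $\rho$ are continuous, and so is $P_t$ for a.e.\ $t$. Dominated convergence gives \eqref{weak}.
\end{proof}

\subsection{Conclusion of the proof}

\emph{Uniqueness.} Consider a solution of the martingale problem and times $0=t_0<\dots<t_n<T$. The law of $(X_{t_0},\dots,X_{t_n})$ on $\{t_n<\zeta\}$ is determined by the law of $X_0$. This follows by induction on $n$ from Definition \ref{d:mp}, because $\cF_b$ separates finite measures on $K\setminus V_0$. These laws determine the law of $(X,\zeta)$.

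\emph{Limit points.} Let $Y_N\in[0,1]$ be a function of $\eta(0)$. By Proposition \ref{p:tight}, $(Y_N,X,\zeta)$ converges along a subsequence to some $(Y,X,\zeta)$. Let $G\in[0,1]$ be a continuous function of finitely many positions up to time $s>0$. We apply Proposition \ref{p:id} to $Z_N=Y_NG\bone_{\cB_{s\wedge t_*,A}}$ along a further subsequence, and let $A\to\infty$ using \eqref{trunc}. This gives the first condition of Definition \ref{d:mp} (take $Y_N=G=1$), and
\[
 \E[YG\,\phi(X_t);\,t<\zeta]=\E[YG\,u_s(X_s);\,s<\zeta].
\]
If $G$ depends only on $X_0$, we can let $s\to0$. Since $u$ and $X$ are continuous, the right-hand side tends to $\E[YG\,u_0(X_0);\,\zeta>0]$. By Proposition \ref{p:tight}, $u_0(X_0)=0$ a.s.\ on $\{\zeta=0\}$. Hence the law of $(X,\zeta)$, weighted by $Y$ and normalized, solves the martingale problem whenever $\E Y>0$.

\emph{Existence and continuity.} Tag the particle closest to $x$ and take $Y_N=1$. By \eqref{reg}, $X_0\to x$ in probability. So $\mathbf P_x$ exists and is the limit of these laws. Let $x_i\to x$. Choose $N_i\uparrow\infty$ such that, for the particle closest to $x_i$, the law of $(X,\zeta)$ is within Prokhorov distance $1/i$ of $\mathbf P_{x_i}$. The previous paragraph applies to this sequence of selection rules and shows that it converges to $\mathbf P_x$. Hence $\mathbf P_{x_i}\to\mathbf P_x$.

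\emph{Convergence.} By uniqueness, every limit point satisfies $\E[YF(X,\zeta)]=\E[Y\,\mathbf E_{X_0}F]$. Since $x\mapsto\mathbf E_xF$ is continuous, it follows that
\[
 \E_N\big[Y_N\big(F(X,\zeta)-\mathbf E_{X_0}F\big)\big]\to0
\]
for every selection rule and every $Y_N$. Let $x_N(\eta)$ attain the maximum in Theorem \ref{t}. Take for $Y_N$ the indicator that the difference $\E^N_{x_N,\eta}F-\mathbf E_{x_N}F$ is positive, and then the indicator that it is negative. This proves Theorem \ref{t}.\qed

\subsection{Proof of Proposition \ref{p:back}}\label{s:back}

By \eqref{res}, $\|g\|_\infty\le3^{M/2}\|g\|_{L^2(m)}+C(3/5)^{M/2}\cE(g)^{1/2}$ for all $M$. The second term of \eqref{form} is at most $C\|g\|_\infty\cE(u)^{1/2}\cE(\rho_t)^{1/2}$ in absolute value. Since $\rho\in C([0,T];\cF)$ and $S$ is continuous and positive, the forms $\fa_t$ are bounded on $\cF_b$, are norm-continuous in $t$, and satisfy $\fa_t(u,u)\ge\cE(u)/C-C\|u\|_{L^2(m)}^2$. Hence each of them defines an operator in $\cF_b^*$ with domain $\cF_b$ whose negative generates an analytic semigroup \cite[Chapter 1]{Ouh}.

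On a Hilbert space such operators have maximal $L^p$-regularity for all $p\in(1,\infty)$ \cite{dS}. This property carries over to norm-continuous families with a common domain \cite{PS,ACFP}. That is, for $\phi\in\cF_b$ the equation has a unique solution in $L^p(0,t;\cF_b)\cap W^{1,p}(0,t;\cF_b^*)$ for each $p$.

This space embeds into the continuous functions with values in the real interpolation space $(\cF_b^*,\cF_b)_{1-1/p,p}$ \cite[Chapter 1]{Lun}. The bound on $\|g\|_\infty$ above and $\|g\|_{L^2(m)}^2\le\|g\|_{\cF_b}\|g\|_{\cF_b^*}$ give $\|g\|_\infty\le C\|g\|_{\cF_b}^\beta\|g\|_{\cF_b^*}^{1-\beta}$ for some $\beta<1$. So the interpolation space embeds into $C(K)$ as soon as $1-1/p>\beta$.\qed

\section{Replacement of the current}\label{s:repl}

We now prove Lemma \ref{l:repl} and Theorem \ref{t:S}. Fix $\delta>0$ and $\alpha\in[\delta,1-\delta]$. Constants depend only on $\delta$ unless indicated. In Sections \ref{s:poi}--\ref{s:FD} we work on $\cG_n$ with the measure $\nu_\alpha$, which is $\delta$-regular and has Fisher information $0$. We write $E$ for its expectation and omit the subscript $V_n$ from $\sE$, $\sD$, $L$, $\partial$ and $k$. With $\delta'$ as in \eqref{reg}, let
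\[
 G:=\{\delta'|V_n|\le k\le(1-\delta')|V_n|\}.
\]

\subsection{First preparation: a Poincar\'e inequality at each site}\label{s:poi}

The tagged particle is an obstacle for the other particles. We first check that it does not change the order of the resistances.

\begin{lem}\label{l:del}
For every $x\in V_n$, all effective resistances in the graph $\cG_n\setminus\{x\}$ are at most $CR_n$.
\end{lem}

\begin{proof}
Let $\varrho_n(x)$ be the largest of them. If $x$ lies in only one $1$-cell, the other two are intact. The triangle inequality for resistances then gives $\varrho_n(x)\le\varrho_{n-1}(x')+CR_n$, where $x'$ is the position of $x$ in its cell. For a corner $x$ this applies at every level, which proves the claim for corners. If $x$ lies in two $1$-cells, it is a corner of both, and they are joined through the third. So $\varrho_n(x)\le CR_n$. In general we iterate the first inequality until one of these two cases occurs.
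\end{proof}

By \eqref{mpl}, for any function $g$ of $\eta|_{V_n\setminus\{x\}}$ and any permutation invariant measure,
\begin{equation}\label{mplx}
 \|g(\eta^{yz})-g(\eta)\|^2\le CR_n\sum_{e\not\ni x}\|D_eg\|^2\qquad(y,z\ne x).
\end{equation}

\begin{lem}\label{l:poi}
Let $n$ be large and let $v$ vanish off $G$. Then there is a function $F(k)$, vanishing off $G$, such that
\[
 \max_xE\big[\eta_x(v(x,\eta)-F(k))^2\big]\le CR_n\sD(v).
\]
\end{lem}

\begin{proof}
It suffices to fix a value of $k$ in $G$, to work with the uniform measure on the configurations with $k$ particles, and to find a constant $F$. Put $d(x):=\sum_{e\not\ni x}\|\eta_xD_ev(x,\cdot)\|^2$, so that $\sum_xd(x)\le2\sD(v)$. Pick $y$ with $d(y)\le2\sD(v)/|V_n|$.

On a set $V$ of sites with a fixed number of particles, the spectral gap of the Bernoulli--Laplace model \cite{DS} gives $\operatorname{Var}(g)\le C|V|^{-1}\sum_{z,z'}\|g(\eta^{zz'})-g(\eta)\|^2$. We apply this on $V_n\setminus\{y\}$ and use \eqref{mplx}. After subtracting a constant from $v$ we obtain
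\begin{equation}\label{one}
 \|\eta_yv(y,\cdot)\|^2\le C|V_n|R_nd(y)\le CR_n\sD(v).
\end{equation}

To reach the other sites, we let the particle travel together with two holes. For each $x$ fix a triangle $\sT_x\ni x$, and let $U(x)$ be the norm of $\eta_xv(x,\cdot)$ restricted to the event that the two other sites of $\sT_x$ are empty. Let $x\sim x'$, and let $H$ be the union of $\sT_x$, $\sT_{x'}$ and the triangle which contains $\{x,x'\}$. Choose a permutation of $H$ which maps $x$ to $x'$ and $\sT_x$ to $\sT_{x'}$. It preserves the measure, and by Lemma \ref{l:irr} its action on each configuration counted in $U(x)$ is realized by a bounded number of moves in $H$. Therefore
\[
 |U(x)-U(x')|^2\le C\sum_{z\in H}\sum_{e\subset H}\|\eta_zD_ev(z,\cdot)\|^2 .
\]
Hence $\sE(U)\le C\sD(v)$. By \eqref{res} and \eqref{one}, $U(x)^2\le CR_n\sD(v)$ for all $x$.

Finally, every configuration has at least $\frac12\delta'|V_n|$ holes outside $\sT_x$. So $\|\eta_xv(x,\cdot)\|^2$ is at most $C$ times the average of $\|\eta_x(1-\eta_z)(1-\eta_{z'})v(x,\cdot)\|^2$ over distinct $z,z'\notin\sT_x$. We exchange $z$ and $z'$ with the two other sites of $\sT_x$. By \eqref{mplx}, each of these terms is at most $2U(x)^2+CR_nd(x)$.
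\end{proof}

\subsection{Second preparation: a bound on flips}

Let $\partial_yg$ be the value of $g$ at $\eta_y=1$ minus its value at $\eta_y=0$.

\begin{lem}\label{l:flip}
Let $g$ be a function of $\eta|_{V_n\setminus\{x\}}$, let $y\in B\subset V_n\setminus\{x\}$, and let $n_B\ge1$ be the number of sites outside $B\cup\{x\}$. Then
\[
 \big\|E[\partial_yg\mid\eta|_B]\big\|^2\le CR_n\sum_{e\not\ni x}\|D_eg\|^2+\frac C{n_B}\|g\|^2 .
\]
\end{lem}

\begin{proof}
Let $E'$ be the conditional expectation given $\eta|_{B\setminus\{y\}}$. The left-hand side equals $\|E'\partial_yg\|^2$. For $z\notin B\cup\{x\}$, the functions $(\eta_z-\alpha)E'\partial_zg$ are mutually orthogonal projections of $g$. Hence there is such a $z$ with $\|E'\partial_zg\|^2\le C\|g\|^2/n_B$. The average of $\partial_yg-\partial_zg$ over $(\eta_y,\eta_z)$ is the value of $g$ at $(1,0)$ minus its value at $(0,1)$. So $\|E'(\partial_yg-\partial_zg)\|\le C\|g(\eta^{yz})-g(\eta)\|$, and \eqref{mplx} completes the proof.
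\end{proof}

\subsection{The fluctuation--dissipation estimate}\label{s:FD}

We start with some properties of the cell problem \eqref{Sn}. If $\chi\in\cA_n$ and $\sD(\chi)=0$, then $\chi=0$: we can empty the corners without changing $\chi$, and then move the tagged particle to a corner by Lemma \ref{l:irr}. Hence the minimizer $\Psi_n=\ell+\chi$ is unique, is linear in $\ell$ and is continuous in $\alpha$. It is characterized by $\sD(\Psi_n,w)=0$ for all $w\in\cA_n$. Truncation preserves the class $\ell+\cA_n$ and does not increase $\sD$, so $\min\ell\le\Psi_n\le\max\ell$.

For $q\le n$ let $\Psi_{q,n}\in\ell+\cA_n$ be the function which, when $x$ lies in a block $Q$ of size $q$, is the minimizer on $Q$ for $\ell|_Q$. For $e\subset Q$, the increment $D_e\Psi_{q,n}$ vanishes unless $x\in Q$, and it depends only on $x$ and $\eta|_Q$. Summing over the blocks and polarizing \eqref{Sn}, we get, for harmonic $\ell'$,
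\begin{equation}\label{patch}
 \sD(\Psi_{q,n})=\alpha S_q\sE(\ell),\qquad \sD(\Psi_{q,n},\ell')=\alpha S_q\sE(\ell,\ell'),\qquad \sD(\Psi_{q,n}-\Psi_n)=\alpha(S_q-S_n)\sE(\ell).
\end{equation}
In particular, $S_n=S_n(\alpha)$ decreases from $S_0=1-\alpha$ to a limit $S=S(\alpha)\ge0$.

For harmonic $\ell$ and $\chi\in\cA_n$ we define the remainder
\begin{equation}\label{R}
 \cR(x,\eta):=-L(\ell+\chi)(x,\eta)-S\bone_G\,\partial\ell(x)-(1-S\bone_G)\frac{\sE(\ell,\eta)}k .
\end{equation}

\begin{prop}\label{p:FD}
Let $\e>0$. For all large $n$ there is a linear map $\ell\mapsto\chi\in\cA_n$ such that $|\chi|\le2\osc\ell$, such that $\sum_x\eta_x\chi(x,\eta)=0$ for all $\eta$, and such that
\begin{equation}\label{FD}
 \Big|\sum_xE[\eta_x\cR v]\Big|\le\e\,\sE(\ell)^{1/2}\sD(v)^{1/2}\qquad\text{for all }v .
\end{equation}
The threshold for $n$ depends on $\alpha$ only through the rate at which $S_q(\alpha)$ converges.
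\end{prop}

\begin{proof}
We may assume that $\sE(\ell)=1$. We use two auxiliary integers $j$ and $q$ with $n\ge q+j+2$, and write $\Psi:=\Psi_{q,n}$. Blocks $Q$ have size $q$ in this proof.

\step1{Choice of $\chi$}
Let $F:=\sum_x\eta_x(\Psi-\ell)(x,\eta)$ and $k^0:=k_{V_n^0}\vee1$. We put
\[
 \chi:=\Psi-\ell-w_0,\qquad w_0(x,\eta):=\bone_{\{x\in V_n^0\}}F(\eta)/k^0 .
\]
Then $\chi\in\cA_n$ has the first two required properties. Since $|\Psi-\ell|\le C_q\sE_Q(\ell)^{1/2}$ for $x\in Q$, we have $|F|\le C_q3^{n/2}$, and $|D_eF|\le C_q\sE_Q(\ell)^{1/2}$ for $e\subset Q$. Only the six edges at $V_0$ change $k^0$ or $\bone_{\{x\in V_n^0\}}$. Hence, by \eqref{reg},
\begin{equation}\label{w0}
 \sD(w_0)\le C_qE\big[(k^0)^{-1}+3^n(k^0)^{-2}\big]\le C_q3^{-n}.
\end{equation}

\step2{Reduction to functions supported on $G$}
Define
\[
 \Xi(v):=\sD(\Psi,v)-S\,\sE(\ell,P_v).
\]
Moves conserve $k$, and $\sD(v',v)=-\sum_xE[\eta_xvLv']$ for all $v'$. Therefore
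\[
 \sum_xE[\eta_x\cR v]=\Xi(\bone_Gv)+\sD(\bone_{G^c}\Psi,v)-\sD(w_0,v)-E\big[(1-S\bone_G)\,v_{V_n}\sE(\ell,\eta)\big].
\]
By \eqref{reg} and \eqref{res}, $\sD(\bone_{G^c}\Psi)\le C9^nR_ne^{-3^n/C}$. By \eqref{ibp} and \eqref{avg}, the last term is at most $C3^{-n/2}\sD(v)^{1/2}$. With \eqref{w0}, the last three terms are thus negligible for fixed $q$ and large $n$. Since $\sD(\bone_Gv)\le\sD(v)$, it remains to show that
\begin{equation}\label{goal}
 |\Xi(v)|\le C(3/5)^{j/2}+C_j(S_q-S)^{1/2}+C_{j,q}R_n^{-1/2}
\end{equation}
whenever $v$ vanishes off $G$ and $\sD(v)\le1$. Then we choose $j$, $q$ and $n$ large, in this order.

\step3{Removing the boundary values}
The functional $\Xi$ vanishes on functions of $k$. By Lemma \ref{l:poi} we may thus assume that $E[\eta_xv^2]\le CR_n$ for all $x$. By Lemma \ref{l:label} and \eqref{EP}, $\sE(P_v)\le C$. Let $\ell'$ be harmonic and equal to $P_v/\alpha$ on $V_0$, and put $v':=v-\ell'$. By \eqref{patch},
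\[
 \Xi(v)=\sD(\Psi,v')+\alpha(S_q-S)\sE(\ell,\ell').
\]
The second term is at most $C(S_q-S)$, so we only need to bound $\sD(\Psi,v')$.

Let $g_x:=v'(x,\cdot)$, regarded as a function of $\eta|_{V_n\setminus\{x\}}$, and let $\bar v(x):=Eg_x$. Then
\begin{equation}\label{v'}
 \sD(v')\le C,\qquad\max_x\|g_x\|^2\le CR_n,\qquad\sE(\bar v)\le C,\qquad\bar v|_{V_0}=0 .
\end{equation}
Put $\beta(x):=|V_n|^{-1}+\sum_{e\not\ni x}\|D_eg_x\|^2$, so that $\sum_x\beta(x)\le C$. Lemma \ref{l:flip} gives
\begin{equation}\label{flip}
 \big\|E[\partial_yg_x\mid\eta|_B]\big\|^2\le C\frac{|V_n|}{n_B}R_n\beta(x).
\end{equation}

Let $O_j$ be the union of the three $j$-cells which meet $V_0$. Let $\theta_j$ be the $(j+1)$-harmonic function which is $0$ on $V_{j+1}\cap O_{j+1}$ and $1$ on the rest of $V_{j+1}$. It vanishes on $O_{j+1}$, and it equals $1$ on every $j$-cell which is not contained in $O_j$. By \eqref{harm},
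\begin{equation}\label{cut}
 \sE(\theta_j)\le C/R_{n-j},\qquad\max_e|\nabla_e\theta_j|\le C/R_{n-j},\qquad\sum_{e\subset O_j}(\nabla_e\ell)^2\le C(3/5)^j .
\end{equation}
We split $v'=\theta_jv'+(1-\theta_j)v'$, where $\theta_j$ is evaluated at the tagged particle.

\step4{The bulk}
The function $\theta_jv'$ is not in $\cA_n$, because it depends on the occupation of the corners. We remove this dependence gradually. For $s\in(0,1)$ let $B_s:=\{\theta_{j+1}>s\}$, and put
\[
 \Pi v'(x,\cdot):=\int_0^1E\big[g_x\,\big|\,\eta|_{B_s\setminus\{x\}}\big]\,ds,\qquad w:=\theta_j\,\Pi v'\in\cA_n .
\]
If $Q\subset O_{j+1}$, then $w$ and $\theta_jv'$ both vanish for $x\in Q$. Every other block is contained in all the sets $B_s$, and for $x$ in such a block $Q$ the functions $w$ and $\theta_jv'$ have the same conditional expectation given $\eta|_Q$. By the locality of $D_e\Psi$ and the minimality of $\Psi_n$,
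\[
 \sD(\Psi,\theta_jv')=\sD(\Psi,w)=\sD(\Psi-\Psi_n,w).
\]
By \eqref{patch}, this is at most $(S_q-S)^{1/2}\sD(w)^{1/2}$ in absolute value. We claim that $\sD(w)\le C_j$.

First let $e=\{x,y\}$ be an edge at the tagged particle. Then $D_ew=0$ unless $\theta_j>0$ somewhere on $e$, in which case $e\subset B_s$ for all $s$. So $\Pi$ commutes with $D_e$, and
\[
 D_ew=\theta_j(y)\,\Pi D_ev'+(1-\eta_y)[\theta_j(y)-\theta_j(x)]\,\Pi v'.
\]
Since $\Pi$ is a contraction, \eqref{v'} and \eqref{cut} show that these edges contribute at most $C+CR_n\sE(\theta_j)\le C_j$.

Next let $e=\{y,z\}\not\ni x$. If $B_s$ contains both endpoints, then $D_e$ commutes with the conditional expectation. If it contains neither, the increment is zero. If it contains $y$ but not $z$, the increment is $(\eta_z-\eta_y)E[\partial_yg_x\mid\eta|_{B_s\setminus\{x\}}]$. The set of $s$ for which $B_s$ contains exactly one endpoint has length $|\nabla_e\theta_{j+1}|$. Moreover, $B_s$ is disjoint from $O_{j+2}$, so \eqref{flip} applies with $|V_n|/n_B\le C3^j$. Hence
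\[
 \|D_e\Pi v'(x,\cdot)\|^2\le2\|D_eg_x\|^2+C3^j(\nabla_e\theta_{j+1})^2R_n\beta(x).
\]
By \eqref{cut}, the sum over $e\not\ni x$ is at most $C_j\beta(x)$. Summing over $x$ proves the claim.

\step5{The corners}
Only blocks $Q\subset O_j$ contribute to $\sD(\Psi,(1-\theta_j)v')$. By \eqref{cut}, $\sum_{Q\subset O_j}\sD_Q(\Psi)\le C(3/5)^j$. We use the product rule
\[
 D_e\big((1-\theta_j)v'\big)(\xi)=(1-\theta_j)(\xi^e)\,D_ev'(\xi)-v'(\xi)\,D_e\theta_j(\xi).
\]
For $e\subset Q$, the product $D_e\Psi\,D_e\theta_j$ depends only on $x$ and $\eta|_Q$. So in the second term we may replace $v'$ by its conditional expectation given $\eta|_Q$. The Cauchy--Schwarz inequality then gives
\[
 |\sD(\Psi,(1-\theta_j)v')|^2\le C\Big(\frac35\Big)^j\bigg\{\sD(v')+\sum_{Q\subset O_j}\sum_{e\subset Q}\sum_{x\in e}(\nabla_e\theta_j)^2\big\|E[g_x\mid\eta|_{Q\setminus\{x\}}]\big\|^2\bigg\}.
\]
The squared norm is the sum of $\bar v(x)^2$ and a variance. By \eqref{v'} and \eqref{res}, $\bar v(x)^2\le CR_{n-j}$ on $O_j$. Hence the terms $\bar v(x)^2$ contribute at most $CR_{n-j}\sE(\theta_j)\le C$ to the sum. By the Efron--Stein inequality and \eqref{flip}, the variance is at most $C_qR_n\beta(x)$. By the pointwise bound in \eqref{cut}, the variances contribute at most $C_qR_{n-j}^{-2}R_n\le C_{j,q}R_n^{-1}$. Together with Steps 3 and 4, this proves \eqref{goal}.
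\end{proof}

\subsection{Proof of Lemma \ref{l:repl} for a fixed density}\label{s:fixed}

For the moment we let the threshold for $n$ depend on $\alpha$. Let $\chi^\alpha[\ell]$ be given by Proposition \ref{p:FD} with $\e/2$ in place of $\e$. Let $\e_k$ be the best constant in \eqref{FD} when $\nu_\alpha$ is replaced by the uniform measure on the configurations with $k$ particles. For fixed $\ell$, the squared best constant under $\nu_\alpha$ is the $\nu_\alpha$-average over $k$ of the squared best constants at fixed $k$, because $v$ can be chosen separately for each $k$. Moreover, $\cR$ is linear in $\ell$, which ranges over a two-dimensional space modulo constants. Hence $f^\alpha:=\e_k^2$ satisfies $E_{\nu_\alpha}f^\alpha\le\e^2$.

Summing $L(\ell+\chi)$ over all particles amounts to applying the unlabelled exchange generator to $\sum_x\eta_x(\ell+\chi)(x,\eta)=\sum_x\eta_x\ell(x)$. The result is $-\sE(\ell,\eta)$. By \eqref{R},
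\begin{equation}\label{zero}
 \sum_x\eta_x\cR(x,\eta)=0\qquad\text{for every }\eta .
\end{equation}

Now let $\mu$, $Q$, $\ell$ and $v$ be as in Lemma \ref{l:repl}, with $\sE_Q(\ell)=1$. The event $G$ now refers to $\eta|_Q$. By \eqref{R}, the expression inside the absolute value in \eqref{repl} equals
\begin{equation}\label{two}
 S\,E_\mu\Big[\bone_{G^c}\sum_{a\in Q}\partial_Q\ell(a)\,\eta_a\big(v(a,\eta)-v_Q\big)\Big]-\sum_{x\in Q}E_\mu[\eta_x\cR v].
\end{equation}
We have $\eta_a|v(a,\eta)-v_Q|\le\sum_{e\subset Q}|\nabla_e\tilde v|$. So the first term is at most
\[
 C\Big(\sum_{e\subset Q}E_\mu[\omega_e\bone_{G^c}]\Big)^{1/2}\sJ_Q(v)^{1/2}.
\]
By \eqref{reg} and \eqref{mom}, this is at most $\e\,\sJ_Q(v)^{1/2}$ for large $n$.

For the second term, we group the configurations into classes on which $k_Q$ and $\eta|_{V_N\setminus Q}$ are fixed. Let $\underline\mu(\eta)$ be the minimum of $\mu$ over the class of $\eta$, and split $\mu=\underline\mu+(\mu-\underline\mu)$. The measure $\underline\mu$ is uniform on each class and is bounded by $\mu$. By the definition of $\e_k$ and the Cauchy--Schwarz inequality, it contributes at most $(E_\mu f^\alpha(\eta|_Q))^{1/2}\sD_Q(v)^{1/2}$.

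In the other part we replace $v$ by $v-v_Q$, which is allowed by \eqref{zero}. We have $|\cR|\le C_n$ and $\mu-\underline\mu\le2\sqrt\mu\,(\sqrt\mu-\sqrt{\underline\mu})$. Each class is connected by exchanges in $Q$, so $\sum_\eta(\sqrt\mu-\sqrt{\underline\mu})^2\le C_n\sI_Q$. Hence this part is at most $C_n\sI_Q^{1/2}\|\osc_Qv\|$. This proves \eqref{repl}.

\subsection{Proof of Theorem \ref{t:S} and uniformity in the density}

Monotonicity was shown in \eqref{patch}. Let $\ell$ be harmonic on $V_N$ with $\sE_{V_N}(\ell)=1$ and $\min\ell=0$. Let $v$ be the minimizer in \eqref{Sn} on $\cG_N$ at a density $\alpha'\in[\delta,1-\delta]$, and take $\mu=\nu_{\alpha'}$. Then $P_v=\alpha'\ell$ on $V_0$ and $\|v\|_\infty^2\le CR_N$. By Lemma \ref{l:label} and \eqref{EP},
\[
 \alpha'^2\le\sE_{V_N}(P_v)\le C\sD_{V_N}(v)+o(1)=C\alpha'S_N(\alpha')+o(1)\qquad\text{as }N\to\infty.
\]
Hence $S(\alpha')>0$.

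Next fix $\alpha$ and $\e$, and take $n$ as in Section \ref{s:fixed} with $3^{-n/2}\le\e$. If $\alpha'$ is close enough to $\alpha$, then $E_{\nu_{\alpha'}}f^\alpha\le2\e^2$. Put $\Psi:=\ell+\sum_Q\chi^\alpha[\ell|_Q]$, where $Q$ ranges over the blocks of size $n$. Since $\Psi-v\in\cA_N$, we have $\sD_{V_N}(\Psi,v)=\alpha'S_N(\alpha')$. We sum \eqref{repl} over $Q$. Here $\sI_Q=0$, $\sJ_{V_N}(v)\le C$ and $\sE_{V_N}(\ell,P_v)=\alpha'$. By \eqref{ibp} and \eqref{avg}, the terms $E_\mu[v_Q\sE_Q(\ell,\eta)]$ add up to $O(3^{-n/2})$. We obtain
\[
 |\alpha'S_N(\alpha')-\alpha'S(\alpha)|\le C\e .
\]
Letting $N\to\infty$ shows that $S$ is continuous at $\alpha$.

For the upper bound, take two sites $y,z\in V_1^0$ with $\ell(y)\ne\ell(z)$. They are adjacent. The function $w(x,\eta):=\bone_{\{x=y\}}(\eta_z-\alpha)$ lies in $\cA_1$, and $\sD_{V_1}(\ell,w)=\alpha^2(1-\alpha)[\ell(z)-\ell(y)]\ne0$. So $\chi=0$ is not the minimizer for $n=1$, and $S\le S_1<1-\alpha$. Since $\delta$ was arbitrary, Theorem \ref{t:S} is proved.

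Finally, the functions $S_q$ and $S$ are continuous, so by Dini's theorem $S_q\to S$ uniformly on $[\delta,1-\delta]$. The threshold for $n$ in Proposition \ref{p:FD} can therefore be chosen independently of $\alpha$. This completes the proof of Lemma \ref{l:repl}.\qed

\end{document}
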